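\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\EEst}[2]{\mathbb{E}\left[{#1}\ \middle|\ {#2}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\Ent}{\textnormal{Ent}}
\newcommand{\KL}{\textnormal{KL}}

\title{Bousquet and Bennett inequalities for suprema of sums under a random permutation}
\author{Claude}
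\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Talagrand--Bousquet inequality for the supremum $Z$ of an arbitrary family of centered sums $\sum_i A_{i,\pi(i)}$, where $\pi$ is a uniformly random permutation. The bound has Poisson tails, and its variance parameter is $\sigma^2+2\Delta\E Z$ up to a vanishing correction. Here $\sigma^2$ is the largest variance of a single sum and $\Delta$ bounds the effect of a transposition. The coefficients $1$ and $2$ are those of the i.i.d.\ setting and are optimal. Weighted empirical processes of exchangeable data are a special case. The proof rests on a coupling with the uniform permutation whose conditional mean can be computed exactly. We also show that Bousquet's inequality holds, with no change, for independent summands that are not identically distributed.
\end{abstract}

\section{Introduction}\label{sec:intro}

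Let $\pi$ be a uniformly random permutation of $\{1,\dots,N\}$, where $N\geq 2$, and let $\Acal$ be a bounded family of $N\times N$ matrices. We study the upper tail of
\begin{equation}\label{eqn:Z}
Z=\sup_{A\in\Acal}S_A(\pi),\qquad\textnormal{where}\quad S_A(\pi)=\sum_{i=1}^N A_{i,\pi(i)}-\frac1N\sum_{i,j=1}^N A_{ij}.
\end{equation}
For a single matrix of rank one, $A_{ij}=w_ix_j$, this is a weighted sum of exchangeable random variables. \citet{barber} showed that such sums satisfy the Hoeffding and Bernstein inequalities with the i.i.d.\ constants, up to corrections of order $\frac{\log N}{N}$, and raised the question of general matrices. Many statistical problems call for a supremum as well. Examples include permutation tests based on a maximum statistic, uniform bounds for sampling without replacement, and norms of permuted sums of vectors or matrices.

For independent data, the form of Bernstein's inequality that applies to suprema is due to \citet{talagrand96}. Work by \citet{ledoux}, \citet{massart}, \citet{rio} and \citet{bousquet} brought it to a sharp form, in which the supremum deviates from its mean no more than a single sum with variance $\sigma^2+2\E Z$ would. Much less is known for permutations. The available bounds for a general family $\Acal$ use a larger variance parameter and lose constant factors. To our knowledge, a Poisson tail around $\E Z$ has not been established even with unspecified constants.

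\begin{quote}
\textbf{Main aims: }We want a bound on the deviations of $Z$ above its own mean, valid for every family $\Acal$, that
\begin{itemize}
\item[(a)] Measures variability through $\sup_A\Var(S_A)$ and $\E Z$;
\item[(b)] Gives these two quantities their optimal coefficients as $N\to\infty$, even when all $N$ rows of the matrices are in use; and
\item[(c)] Decays at a Poisson rate far out in the tail.
\end{itemize}
\end{quote}
Theorem~\ref{thm:main} meets all three aims. Its proof is based on an exact identity (Proposition~\ref{prop:coupling}) for a coupling between a tilted permutation and a uniform one.

\paragraph{Notation.} We write $[N]=\{1,\dots,N\}$, and $\Scal_N$ for the set of permutations of $[N]$. For $\rho\in\Scal_N$, the matrix $P_\rho$ has ones in positions $(i,\rho(i))$ and zeros elsewhere, and we say that row $i$ holds column $\rho(i)$. The standard basis vectors are $e_i$, the all-ones vector is $\one$, and $J=\frac1N\one\one^\top$. The entrywise inner product of matrices is $\langle\cdot,\cdot\rangle$. We also set $H_N=\sum_{m=1}^N\frac1m$ and
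\[\phi(u)=e^u-1-u,\qquad h(s)=(1+s)\log(1+s)-s.\]

\section{Background}\label{sec:background}

\subsection{Bousquet's inequality for the i.i.d.\ setting}

Our benchmark is the following result.

\begin{theorem}[\citet{bousquet}]\label{thm:iid}
Let $X_1,\dots,X_n$ be i.i.d., and let $\Fcal$ be a countable class of measurable functions with $\E f(X_1)=0$ and $f\leq1$. Let $Z=\sup_{f}\sum_{i=1}^nf(X_i)$, and suppose that $\sigma^2=n\sup_f\E f(X_1)^2$ is finite. Then for all $\lambda\geq0$,
\[\log\EE{e^{\lambda(Z-\E Z)}}\leq(\sigma^2+2\E Z)\,\phi(\lambda).\]
\end{theorem}

When $\Fcal$ contains one function, $\E Z=0$ and this is Bennett's inequality. A slightly earlier bound of \citet{rio} has the same variance parameter, with $\lambda(e^\lambda-1)/2$ in place of $\phi(\lambda)$.

\subsection{Can this bound be transferred to permutations?}

The usual way to handle sampling without replacement is to dominate it, in the convex order, by sampling with replacement \citep[Theorem 4]{hoeffding63}. For a supremum, this yields a bound centered at the mean of the \emph{independent} model. That mean can be much larger than $\E Z$.

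\begin{example}\label{example:mean}
Let $N$ be even, let $w\in\{\pm1\}^N$ sum to zero, and let $\Acal=\{we_j^\top:j\in[N]\}$. Then $Z=\max_jw_{\pi^{-1}(j)}=1$ for every $\pi$. Now replace $\pi(1),\dots,\pi(N)$ with independent uniform draws. For any fixed $r$, with probability tending to one, some column is drawn by $r$ rows with $w_i=1$ and by no other row. The supremum in the independent model therefore tends to infinity.
\end{example}

So we need an argument that stays within the set of permutations.

\section{Main results}\label{sec:main}

Adding a constant to a row or a column of $A$ does not change $S_A$. We therefore assume that each $A\in\Acal$ is \emph{centered}, meaning that its rows and columns sum to zero. In this case $S_A(\pi)=\langle A,P_\pi\rangle$, and by the variance formula of \citet{hoeffding51},
\[\sigma^2:=\sup_{A\in\Acal}\Var(S_A)=\sup_{A\in\Acal}\frac1{N-1}\sum_{i,j}A_{ij}^2.\]
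We exclude the trivial case $\sigma=0$. Let $\Delta$ be any number such that
\[|A_{ij}+A_{kl}-A_{il}-A_{kj}|\leq\Delta\quad\textnormal{for all $A\in\Acal$ and $i,j,k,l\in[N]$}.\]
This condition is not affected by centering, and it implies that a transposition changes $Z$ by at most $\Delta$. Averaging over $k,l$ shows that the centered entries satisfy $|A_{ij}|\leq\Delta$. Note also that $\E Z\geq0$. Our finite-sample corrections are
\[\eps_N=\frac{2H_{N+1}-3}{N+2-2H_{N+1}}\sim\frac{2\log N}{N},\qquad\eta_N=\frac{3(\log N)^2}{N}.\]
Both are at most $2$ for all $N\geq2$.

\subsection{A Bousquet type bound for random permutations}

\begin{theorem}\label{thm:main}
Let $Z$ be as in~\eqref{eqn:Z}, and let $v=(1+\eta_N)\sigma^2+2\Delta\E Z$. For all $\lambda\geq0$,
\[\log\EE{\exp\left\{\lambda\left(\frac{Z}{1+\eps_N}-\E Z\right)\right\}}\leq\frac{v}{9\Delta^2}\,\phi(3\lambda\Delta).\]
Consequently, for all $t\geq0$ and $\delta\in(0,1)$,
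\begin{gather*}
\PP{\frac Z{1+\eps_N}\geq\E Z+t}\leq\exp\left\{-\frac v{9\Delta^2}\,h\left(\frac{3\Delta t}{v}\right)\right\},\\
\PP{\frac Z{1+\eps_N}\geq\E Z+\sqrt{2v\log(1/\delta)}+\Delta\log(1/\delta)}\leq\delta.
\end{gather*}
\end{theorem}

The order $t\log t$ of the exponent cannot be improved, since the number of fixed points of $\pi$ is asymptotically Poisson. The coefficients in $v$ cannot be improved either.

\begin{example}\label{example:sharp}
Let $n=\lfloor N^{2/3}\rfloor$ and $\Lambda=n^2/N$. The hypergeometric count $W=\#\{i\leq n:\pi(i)\leq n\}$ has mean $\Lambda$ and variance $(1+o(1))\Lambda$, and it is asymptotically normal. Fix $\theta\in[0,1)$. Before centering, let $\Acal$ consist of the matrices $(1-\theta)\one_{[n]^2}+\theta\one_M$, where $M$ ranges over the subsets of $[n]^2$ with at most one element in each row and column. Then
\[Z=(1-\theta)(W-\Lambda)+\theta(1-1/N)W,\]
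so $(Z-\E Z)/\sqrt\Lambda$ is asymptotically standard normal. We have $\sigma^2\sim(1-\theta)^2\Lambda$ and $\E Z\sim\theta\Lambda$, and we can take $\Delta=1+\theta$. If Theorem~\ref{thm:main} held with $v=(a+o(1))\sigma^2+a'\Delta\E Z$, we would need
\[a(1-\theta)^2+a'\theta(1+\theta)\geq1.\]
Taking $\theta=0$ forces $a\geq1$. When $a=1$, taking $\theta\to0$ forces $a'\geq2$.
\end{example}

\subsection{A Bennett bound with the classical scale}

The scale $3\Delta$ in Theorem~\ref{thm:main} can be reduced if we allow an additive correction to the variance, as \citet{barber} does. Define
\[\tilde\sigma^2=\sigma^2+\frac{\eps_N}2\,\sup_{A\in\Acal}\,\max_{\rho\in\Scal_N}\sum_{i=1}^NA_{i,\rho(i)}^2.\]
The correction is always $\mathcal O(\Delta^2\log N)$.

\begin{theorem}\label{thm:Bennett}
Let $b\in(0,\Delta]$ satisfy $A_{ij}\leq b$ for all $A\in\Acal$ and all $i,j$. For all $\lambda\geq0$,
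\[\log\EE{\exp\left\{\lambda\left(\frac{Z}{1+\eps_N}-\E Z\right)\right\}}\leq\frac{\tilde\sigma^2}{b^2}\,\phi(\lambda b)+\lambda(e^{\lambda\Delta}-1)\,\E Z.\]
Consequently, with $\tilde v=\tilde\sigma^2+2\Delta\E Z$, for all $\delta\in(0,1)$,
\[\PP{\frac Z{1+\eps_N}\geq\E Z+\sqrt{2\tilde v\log(1/\delta)}+\frac\Delta2\log(1/\delta)}\leq\delta.\]
\end{theorem}

For a single matrix the term involving $\E Z$ vanishes. Thus $S_A/(1+\eps_N)$ satisfies Bennett's inequality, and hence Bernstein's, with variance $\tilde\sigma^2$ and the classical constants. This answers Barber's question about the matrix setting.

\subsection{Weighted sums of exchangeable random variables}

Let $X=(X_1,\dots,X_N)$ be exchangeable, and let $\Fcal$ be a countable class of measurable functions with values in $[0,1]$. Write $\bar f$ and $\sigma_f^2$ for the mean and variance of $f$ under the empirical distribution of $X_1,\dots,X_N$. For a nonconstant $w\in\R^N$ with mean $\bar w$, define
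\[Z(X)=\sup_{f\in\Fcal}\sum_{i=1}^Nw_i\big(f(X_i)-\bar f\big),\qquad\bar Z=\frac1{N!}\sum_{\rho\in\Scal_N}Z(X_{\rho(1)},\dots,X_{\rho(N)}).\]
A sum with $n<N$ terms is obtained by setting the remaining weights to zero.

\begin{corollary}\label{cor:exch}
Let $\Delta=\max_iw_i-\min_iw_i$, and let
\[\sigma^2=\frac N{N-1}\|w-\bar w\one\|_2^2\,\sup_{f\in\Fcal}\sigma_f^2,\qquad v=(1+\eta_N)\sigma^2+2\Delta\bar Z.\]
For all $\delta\in(0,1)$,
\[\PP{\frac{Z(X)}{1+\eps_N}\geq\bar Z+\sqrt{2v\log(1/\delta)}+\Delta\log(1/\delta)}\leq\delta.\]
\end{corollary}

For a sample of size $n$ drawn without replacement from a fixed population, we have $\Delta=1$, $\bar Z=\E Z$ and $\sigma^2=\frac{n(N-n)}{N-1}\sup_f\sigma_f^2$. The bound therefore includes the finite population correction.

\subsection{From exchangeable to independent}

Let $X_1,X_2,\dots$ be i.i.d., let $\Fcal$ be finite, and take $n$ weights equal to $1$ and the rest equal to $0$. Theorem~\ref{thm:Bennett} applies in the setting of Corollary~\ref{cor:exch}, with $b=\Delta=1$ and $\tilde\sigma^2\leq\sigma^2+n\eps_N/2$. Now send $N\to\infty$ with $n$ fixed. By the strong law for means and for U-statistics, $Z(X)\to Z_\infty=\sup_f\sum_{i\leq n}(f(X_i)-\E f(X_i))$ and $\bar Z\to\E Z_\infty$. Fatou's lemma gives
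\[\log\EE{e^{\lambda(Z_\infty-\E Z_\infty)}}\leq n\sup_f\Var(f(X_1))\cdot\phi(\lambda)+\lambda(e^\lambda-1)\,\E Z_\infty.\]
The first term is the one in Bousquet's bound, and the second is the one in Rio's.

For a general family $\Acal$, the rows of a matrix may be unrelated, and so the independent analogue of~\eqref{eqn:Z} has summands that are not identically distributed. Bousquet's argument then gives the variance term $\sum_i\sup_f\E f_i(X_i)^2$, which can be $n$ times larger than $\sup_f\sum_i\E f_i(X_i)^2$. \citet{kleinrio} obtained the smaller term, but with a weaker bound on the moment-generating function and with two-sided boundedness. Our last result shows that neither loss is necessary.

\begin{theorem}\label{thm:indep}
Let $X_1,\dots,X_n$ be independent. Let $\Fcal$ be a countable family of tuples $f=(f_1,\dots,f_n)$ of measurable functions with $\E f_i(X_i)=0$ and $f_i\leq1$. Let $Z=\sup_f\sum_if_i(X_i)$, and suppose that $\sigma^2=\sup_f\sum_i\E f_i(X_i)^2$ is finite. Then for all $\lambda\geq0$,
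\[\log\EE{e^{\lambda(Z-\E Z)}}\leq(\sigma^2+2\E Z)\,\phi(\lambda).\]
\end{theorem}

\section{Related work}\label{sec:related}

\subsection{Existing results for a single sum}

\paragraph{Weighted sums.} Following \citet{barber}, \citet{leekim} reduced the inflation in the Hoeffding bound to the optimal order $1/N$, and \citet{freidling} gave a Bennett type version of the Bernstein bound. \citet{chengbarber} treat exchangeable tensors and matrix-valued data, including combinatorial sums of matrices. Their operator norm bounds are centered at zero and depend on the dimension. They are complementary to ours, since they can be used to bound $\E Z$.

\paragraph{The matrix setting.} Bernstein type bounds for one sum $S_A$ are given by \citet{chatterjee}, \citet{bdr} and \citet{albert}. \citet{polaczyk} obtained a Poisson tail: for a centered matrix with entries in $[-1,1]$,
\[\PP{S_A\geq t}\leq2\exp\left\{-\frac t{36}\log\left(1+\frac{t}{\frac{36}N\sum_{i,j}A_{ij}^2}\right)\right\}.\]
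These results all lose a constant factor in the variance.

\subsection{Existing results for suprema}

\paragraph{Sampling without replacement.} \citet{tbk} prove a Bousquet type inequality centered at the mean under sampling with replacement. They also prove a subgaussian inequality around $\E Z$ whose variance parameter scales with the population size. The closest predecessor of our work is again \citet{polaczyk}, who proves a Bennett type inequality around $\E Z$ for this special case, with large constants and with a variance parameter defined through sampling with replacement.

\paragraph{General families.} The convex distance inequality for permutations \citep{talagrand95} and its transport versions \citep{samson17} lead to bounds in terms of $V=\E\sup_A\sum_iA_{i,\pi(i)}^2$. For matrices with entries in $[0,1]$, Samson obtains a tail of the form $2\exp\{-t^2/(8(V+t))\}$. \citet{aps} derive moment bounds with a similar variance parameter from Beckner inequalities. These results place the supremum inside the expectation, and they do not give Poisson decay.

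\subsection{Additional related work}

Deriving concentration from a coupling and a bound on relative entropy is the method of \citet{marton}. Costs that depend on the conditional mean of a coupling are studied by \citet{grst}, and \citet{samson07} applies related inequalities to independent empirical processes. Averaging over the order in which rows are revealed is central to \citet{barber}, and it also appears in the entropy proof of Bregman's theorem by \citet{radhakrishnan}. The usual sequential couplings of permutations alter a second row each time they correct one. The new feature of our construction is that these side effects are passed to a single marked row, which is renewed by the rule used in reservoir sampling. The proof of Theorem~\ref{thm:indep} follows the entropy method of \citet{ledoux} and \citet{bousquet}, with the pointwise inequality~\eqref{eqn:selfbound} as the additional ingredient.

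\section{Discussion}\label{sec:discussion}

We have shown that suprema of sums under a random permutation obey the same variance bound as suprema of independent sums, together with Poisson tails, once they are centered at their own mean. This does not require the sample to be a small part of the population, and it holds even when the two models have very different means.

Our permutation bounds still fall short of Theorem~\ref{thm:indep} in two respects. The factor multiplying $\E Z$ in Theorem~\ref{thm:Bennett} is $\lambda(e^{\lambda\Delta}-1)$, which agrees with Bousquet's $2\phi(\lambda\Delta)/\Delta$ only to leading order in $\lambda$. This factor also uses the two-sided quantity $\Delta$ rather than the one-sided bound $b$. We do not know whether either difference can be removed.

We have treated only the upper tail. The analogous argument for the lower tail would need a formula for the conditional mean of the tilted permutation given the uniform one, which our construction does not provide. It would also be interesting to know whether the logarithms in $\eps_N$ and $\eta_N$ are needed.

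\appendix

\section{A coupling with an explicit conditional mean}\label{app:coupling}

Call a distribution $\mu$ on $\Scal_N$ \emph{$\beta$-regular} if $\mu(\rho)\leq e^\beta\mu(\rho')$ whenever $\rho$ and $\rho'$ differ by a transposition. Let $\xi\sim\mu$. Exchanging columns $j$ and $l$ shows that $\PP{\xi(i)=j}\leq e^\beta\PP{\xi(i)=l}$. Summing over $l$, we obtain
\begin{equation}\label{eqn:marginal}
N\cdot\PP{\xi(i)=j}\leq e^\beta.
\end{equation}
After conditioning on the values of $\xi$ in some rows, the bijection between the remaining rows and columns again has a $\beta$-regular distribution.

For $m\in[N]$, let $R_m$ be a uniformly random set of $m$ rows, independent of $\xi$. Let $\Gcal_m$ be the $\sigma$-algebra generated by $R_m$ and $(\xi(i))_{i\notin R_m}$, and define
\[D_m=\EEst{P_\xi-\EEst{P_\xi}{\Gcal_m}}{\xi}.\]
This is the average error in predicting $P_\xi$ when $m$ random rows are hidden. Its rows and columns sum to zero.

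\begin{proposition}\label{prop:coupling}
If $\mu$ is $\beta$-regular, then $\xi\sim\mu$ can be coupled with a uniformly random $\pi\in\Scal_N$ so that
\[\EEst{P_\pi}{\xi}=J+e^{-\beta}\sum_{m=2}^N\frac{D_m}{m+1}.\]
\end{proposition}

\begin{proof}
Write $c=e^{-\beta}$ and $\Sigma=c\sum_{m=2}^N\frac{D_m}{m+1}$. A \emph{marked permutation} is a pair $(\rho,K)\in\Scal_N\times[N]$. Its unmarked part is the matrix $Q=P_\rho-e_Ke_{\rho(K)}^\top$. We will show, by induction on $N\geq1$, that $\xi$ can be coupled with a marked permutation such that
\begin{itemize}
\item[(i)] $(\rho,K)$ is uniform on $\Scal_N\times[N]$, and
\item[(ii)] $\EEst{Q}{\xi}=\frac{N-1}NJ+\frac{N+1}N\Sigma$.
\end{itemize}
The matrix in (ii) has all row and column sums equal to $1-\frac1N$. Hence (ii) implies that
\begin{equation}\label{eqn:mark_uniform}
\textnormal{given $\xi$, each of $K$ and $\rho(K)$ is uniform on $[N]$.}
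\end{equation}

\paragraph{Step 1: removing the mark.} We first check that (i) and (ii) imply the proposition. Form $\pi$ from $(\rho,K)$ by exchanging the columns held by row $K$ and one other row, where each other row is chosen with probability $\frac1{N+1}$. With the remaining probability $\frac2{N+1}$, set $\pi=\rho$. By (i), the rows being exchanged are independent of $\rho$, so $\pi$ is uniform. An entrywise calculation gives
\[\EEst{P_\pi}{\xi,\rho,K}=\frac N{N+1}Q+\frac1{N+1}\big(e_K\one^\top+\one e_{\rho(K)}^\top\big).\]
By (ii) and~\eqref{eqn:mark_uniform}, it follows that $\EEst{P_\pi}\xi=\frac{N-1}{N+1}J+\Sigma+\frac2{N+1}J=J+\Sigma$.

\paragraph{Step 2: the construction.} For $N=1$, we have $Q=\Sigma=0$ and there is nothing to prove. Let $N\geq2$, and put $q_{ij}=N\cdot\PP{\xi(i)=j}$. Each row and column of $q$ sums to $N$, and $cq_{ij}\leq1$ by~\eqref{eqn:marginal}.

Draw a uniform row $I$, independently of $\xi$. Given $I=i$ and $\xi(i)=j$, apply the induction hypothesis to the conditional distribution of $\xi$ on the other $N-1$ rows and columns. This produces a marked bijection $(\rho',K')$, which we extend by setting $\rho'(i)=j$. Then, using fresh randomness, do one of the following.
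\begin{itemize}
\item[(A)] With probability $\frac{N-1}N$, keep the mark, $K=K'$. Let $l=\rho'(K')$. Obtain $\rho$ from $\rho'$ by exchanging the columns held by rows $i$ and $K'$ with probability $1-cq_{il}$, and otherwise set $\rho=\rho'$.
\item[(B)] With probability $\frac1N$, obtain $\rho$ by removing the mark $K'$ as in Step 1, working within the $N-1$ rows other than $i$. Then set $K=i$.
\end{itemize}

\paragraph{Step 3: proof of (i).} Fix $\omega\in\Scal_N$. By the induction hypothesis, given $I=i$ the event $\rho'=\omega$ has probability $q_{i,\omega(i)}/N!$, and $K'$ is independent of $\rho'$ and uniform on $[N]\setminus\{i\}$. For $k\neq i$, the event $K=k$ occurs only in case (A). We reach $\rho=\omega$ either without an exchange or with one, so
\begin{align*}
\PP{I=i,K=k,\rho=\omega}&=\frac{q_{i,\omega(i)}\cdot cq_{i,\omega(k)}+q_{i,\omega(k)}\cdot(1-cq_{i,\omega(i)})}{N^2\cdot N!}=\frac{q_{i,\omega(k)}}{N^2\cdot N!}.
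\end{align*}
The last expression is also correct for $k=i$, because case (B) has probability $\frac1N$ and leaves the distribution of $\rho'$ unchanged. Summing over $i$ gives $\PP{K=k,\rho=\omega}=\frac1{N\cdot N!}$, as required.

\paragraph{Step 4: proof of (ii).} Condition on $\xi$ and on $I=i$, and let $j=\xi(i)$. Let
\[J'=\frac1{N-1}(\one-e_i)(\one-e_j)^\top\]
and $\Sigma'$ be the counterparts of $J$ and $\Sigma$ for the smaller problem, with zeros in row $i$ and column $j$. Write $q_i$ for the vector $(q_{i1},\dots,q_{iN})$.

In case (A), the rows other than $i$ and $K'$ are unchanged. The column $l$ is uniform on $[N]\setminus\{j\}$, by~\eqref{eqn:mark_uniform} for the smaller problem. So row $i$ moves to any given column $l\neq j$ with probability $\frac{1-cq_{il}}{N-1}$, and it stays at $j$ with probability $\frac{c(N-q_{ij})}{N-1}$. The conditional mean of $Q$ in this case is therefore
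\[\frac{N-2}{N-1}J'+\frac N{N-1}\Sigma'+\frac1{N-1}\,e_i\big(\one-cq_i+(cN-1)e_j\big)^\top.\]
In case (B), the conditional mean of $Q$ is $J'+\Sigma'$, by Step 1 for the smaller problem. Combining the two cases,
\begin{align*}
\EEst Q{\xi,I=i}&=\frac{N-1}NJ'+\frac{N+1}N\Sigma'+\frac1Ne_i\big(\one-cq_i+(cN-1)e_j\big)^\top\\
&=\frac1N\one(\one-e_j)^\top+\frac{N+1}N\Sigma'+c\,e_i\Big(e_j-\frac{q_i}N\Big)^\top.
\end{align*}
Now average over $i$. The first term averages to $\frac{N-1}NJ$. The matrix $\Sigma'$ averages to $c\sum_{m=2}^{N-1}\frac{D_m}{m+1}$, because a uniform $m$-subset of $[N]\setminus\{I\}$ is a uniform $m$-subset of $[N]$. The last term averages to
\[\frac cN(P_\xi-\E P_\xi)=\frac{N+1}N\cdot\frac{cD_N}{N+1}.\]
These three contributions add up to (ii).
\end{proof}

\section{Proofs of the permutation bounds}\label{app:perm}

We begin with a calculation shared by Theorems~\ref{thm:main} and~\ref{thm:Bennett}. Replacing $\Acal$ by its closure, we may assume that it is compact. Fix $\lambda\geq0$ and let $\beta=\lambda\Delta$. The distribution
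\[\mu(\rho)\propto\exp\{\lambda Z(\rho)/(1+\eps_N)\}\]
is $\beta$-regular. Let $\xi\sim\mu$, and let $\KL$ be the relative entropy of $\mu$ with respect to the uniform distribution. We continue to write $\E Z$ for the mean under the uniform distribution. By the definition of $\mu$,
\begin{equation}\label{eqn:Gibbs}
\Psi:=\log\EE{\exp\left\{\lambda\left(\frac{Z}{1+\eps_N}-\E Z\right)\right\}}=\frac{\lambda\EE{Z(\xi)}}{1+\eps_N}-\lambda\E Z-\KL.
\end{equation}

Let $B_m=R_m\times\xi(R_m)$ be the hidden block, which is $\Gcal_m$-measurable. Define a matrix $s^{(m)}$ by
\[s^{(m)}_{ij}=m\cdot\PP{\xi(i)=j\mid\Gcal_m}-1\quad\textnormal{for $(i,j)\in B_m$},\]
and $s^{(m)}_{ij}=0$ elsewhere. Applying~\eqref{eqn:marginal} to the block gives $-1\leq s_{ij}^{(m)}\leq e^\beta-1$. Suppose that we reveal the rows of $\xi$ in a uniformly random order. When $m$ rows remain, the next row $i$ is uniform among them. The conditional distribution of $\xi(i)$ then has relative entropy $\frac1m\sum_jh(s^{(m)}_{ij})$ with respect to the uniform distribution on the remaining columns. By the chain rule,
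\begin{equation}\label{eqn:chain}
\KL=\sum_{m=2}^N\frac1{m^2}\,\E\sum_{i,j}h\big(s^{(m)}_{ij}\big).
\end{equation}

Since $R_m$ is independent of $\xi$,
\begin{equation}\label{eqn:inclusion}
\PP{(i,j)\in B_m\mid\xi}=\frac mN\ \textnormal{ if $j=\xi(i)$},\qquad\PP{(i,j)\in B_m\mid\xi}=\frac{m(m-1)}{N(N-1)}\ \textnormal{ otherwise}.
\end{equation}
The matrix $\EEst{P_\xi}{\Gcal_m}$ has entries $(1+s^{(m)}_{ij})/m$ on $B_m$ and agrees with $P_\xi$ elsewhere. Together with~\eqref{eqn:inclusion}, this yields
\[D_m=\frac{m-1}{N-1}(P_\xi-J)-\frac1m\EEst{s^{(m)}}\xi.\]
Let $A^\xi\in\Acal$ be a function of $\xi$ with $Z(\xi)=\langle A^\xi,P_\xi\rangle$, and couple $\xi$ with $\pi$ as in Proposition~\ref{prop:coupling}. Since $Z(\pi)\geq\langle A^\xi,P_\pi\rangle$ and $\langle A^\xi,J\rangle=0$, we have
\[e^\beta\,\E Z\geq\sum_{m=2}^N\frac{\E\langle A^\xi,D_m\rangle}{m+1}=\frac{\EE{Z(\xi)}}{1+\eps_N}-\Gamma,\qquad\textnormal{where}\quad\Gamma=\sum_{m=2}^N\frac{\E\langle A^\xi,s^{(m)}\rangle}{m(m+1)}.\]
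Here we used $\sum_{m=2}^N\frac{m-1}{m+1}=N+2-2H_{N+1}=\frac{N-1}{1+\eps_N}$. Substituting into~\eqref{eqn:Gibbs},
\begin{equation}\label{eqn:master}
\Psi\leq\lambda(e^\beta-1)\,\E Z+\lambda\Gamma-\KL.
\end{equation}
The two theorems correspond to two ways of bounding $\lambda\Gamma-\KL$. In both we write
\[L=\sum_{m=2}^N\frac1{m+1}=H_{N+1}-\frac32,\]
and we note that $L\leq\log N$ and $L/N\leq\eps_N/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi_m=m^{-2}\,\E\sum_{i,j}(s^{(m)}_{ij})^2$. The standard inequality $h(s)\geq\frac{s^2}{2(1+s/3)}$ holds for all $s\geq-1$. By~\eqref{eqn:chain}, it gives
\begin{equation}\label{eqn:chi}
\sum_{m=2}^N\chi_m\leq2\kappa\cdot\KL,\qquad\textnormal{where}\quad\kappa=\frac{2+e^\beta}3.
\end{equation}
We treat the entries with $j=\xi(i)$ separately, since they are more likely than the others to lie in $B_m$. Define $\alpha_1,\alpha_2\geq0$ by
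\[\alpha_1^2=\frac1{N-1}\,\E\sum_i\sum_{j\neq\xi(i)}(A^\xi_{ij})^2,\qquad\alpha_2^2=\frac1{N-1}\,\E\sum_i(A^\xi_{i,\xi(i)})^2,\]
so that $\alpha_1^2+\alpha_2^2\leq\sigma^2$. By~\eqref{eqn:inclusion}, the expected sum of $(A^\xi_{ij})^2$ over $B_m$ is at most $m^2\alpha_1^2/N$ for the entries with $j\neq\xi(i)$, and at most $m\alpha_2^2$ for the entries with $j=\xi(i)$. Conditioning on $\Gcal_m$, we also have
\[\E\sum_i\big(s^{(m)}_{i,\xi(i)}\big)^2=\E\sum_{i,j}\frac{1+s^{(m)}_{ij}}m\big(s^{(m)}_{ij}\big)^2\leq e^\beta m\chi_m.\]
Applying the Cauchy--Schwarz inequality to each of the two sets of entries,
\[\frac{\E\langle A^\xi,s^{(m)}\rangle}{m(m+1)}\leq\gamma_m\sqrt{\chi_m},\qquad\textnormal{where}\quad\gamma_m=\frac{\alpha_1}{\sqrt N}+\frac{e^{\beta/2}\alpha_2}{m+1}.\]
Since $\sum_{m\geq2}(m+1)^{-2}=\frac{\pi^2}6-\frac54<\frac25$,
\[\sum_{m=2}^N\gamma_m^2\leq\alpha_1^2+\frac{2L}{\sqrt N}e^{\beta/2}\alpha_1\alpha_2+\frac25e^\beta\alpha_2^2\leq(1+\eta_N)\alpha_1^2+\frac34e^\beta\alpha_2^2.\]
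In the last step we bounded the middle term by $\frac{3L^2}N\alpha_1^2+\frac13e^\beta\alpha_2^2$. By~\eqref{eqn:chi} and a further use of Cauchy--Schwarz, $\Gamma\leq(2\kappa\cdot\KL\cdot\sum_m\gamma_m^2)^{1/2}$. Therefore
\[\lambda\Gamma-\KL\leq\frac{\lambda^2\kappa}2\left((1+\eta_N)\alpha_1^2+\frac34e^\beta\alpha_2^2\right).\]

Now let $g=\frac{2\phi(3\beta)}{9\beta^2}=\sum_{r\geq0}\frac{2\cdot3^r\beta^r}{(r+2)!}$. We claim that
\[\kappa\leq e^\beta\leq g\qquad\textnormal{and}\qquad\frac34\kappa e^\beta=\frac{2e^\beta+e^{2\beta}}4\leq g.\]
Comparing coefficients of $\beta^r$, the two bounds by $g$ reduce to
\[(r+1)(r+2)\leq2\cdot3^r\qquad\textnormal{and}\qquad(2+2^r)(r+1)(r+2)\leq8\cdot3^r.\]
Both hold for $r\leq3$ by inspection. From $r=3$ onwards, each left-hand side grows by a factor of at most $3$ at every step, and this proves the claim. It follows that $\lambda\Gamma-\KL\leq\frac{\lambda^2g}2(1+\eta_N)\sigma^2$, and also that $\lambda(e^\beta-1)\leq\lambda\beta e^\beta\leq\lambda^2\Delta g$. Then~\eqref{eqn:master} gives $\Psi\leq\lambda^2gv/2$, which is the stated bound.

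The first tail bound follows from Markov's inequality with $3\lambda\Delta=\log(1+3\Delta t/v)$. For the second, we use $\phi(u)\leq\frac{u^2}{2(1-u/3)}$ for $0\leq u<3$, together with the following fact \citep[Section 2.4]{blm}. For any random variable $Y$ and any $v,a>0$,
\begin{multline}\label{eqn:subgamma}
\textnormal{if }\log\EE{e^{\lambda Y}}\leq\frac{\lambda^2v}{2(1-a\lambda)}\textnormal{ for all }\lambda\in[0,1/a),\\
\textnormal{then }\PP{Y\geq\sqrt{2v\log(1/\delta)}+a\log(1/\delta)}\leq\delta.
\end{multline}
We apply this with $a=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bennett}]
The functions $h$ and $\phi$ are convex conjugates, and $\phi(u)/u^2$ is increasing on $\R$. So for $(i,j)\in B_m$,
\[\lambda A^\xi_{ij}s^{(m)}_{ij}\leq h\big(s^{(m)}_{ij}\big)+\phi\big(\lambda A^\xi_{ij}\big)\leq h\big(s^{(m)}_{ij}\big)+\frac{\phi(\lambda b)}{b^2}(A^\xi_{ij})^2.\]
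Sum over $B_m$, divide by $m(m+1)$, and sum over $m$. By~\eqref{eqn:chain}, the terms involving $h$ contribute at most $\KL$ in expectation. By~\eqref{eqn:inclusion}, the total expected weight of $(A^\xi_{ij})^2$ given $\xi$ is at most $1/N$ if $j\neq\xi(i)$, and equals $L/N$ if $j=\xi(i)$. Thus
\[\lambda\Gamma-\KL\leq\frac{\phi(\lambda b)}{b^2}\left(\sigma^2+\frac LN\,\E\sum_i(A^\xi_{i,\xi(i)})^2\right)\leq\frac{\tilde\sigma^2}{b^2}\,\phi(\lambda b).\]
Combined with~\eqref{eqn:master}, this proves the first claim. For $0\leq u<2$ we have $2\phi(u)\leq u(e^u-1)\leq\frac{u^2}{1-u/2}$. Since $b\leq\Delta$, the tail bound follows from~\eqref{eqn:subgamma}, applied with $\tilde v$ and $a=\Delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exch}]
Let $\pi$ be uniform and independent of $X$. By exchangeability, we may replace $X$ with $(X_{\pi(1)},\dots,X_{\pi(N)})$, and this does not change $\bar Z$ or $v$. Now condition on $X$. The supremum has the form~\eqref{eqn:Z} for the centered matrices $A_{ij}=(w_i-\bar w)(f(X_j)-\bar f)$. Its conditional mean is $\bar Z$, and the stated $\sigma^2$ and $\Delta$ are valid parameters for this family. If $\sigma=0$, the supremum is zero and the event is empty. Otherwise, apply Theorem~\ref{thm:main}. Averaging over $X$ completes the proof.
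\end{proof}

\section{Proof of the bound for independent summands}\label{app:indep}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
By monotone convergence we may assume that $\Fcal$ is finite. Then $Z$ is square integrable and bounded above. Let $\E_i$ denote expectation over $X_i$ alone, and define $G_i=Z-\E_iZ$ and $V_i=\E_iG_i^2$. We first show that, pointwise,
\begin{equation}\label{eqn:selfbound}
G_i\leq1\ \textnormal{ for all $i$},\qquad\sum_{i=1}^n(V_i+2G_i)\leq\sigma^2+2Z.
\end{equation}
Fix a point $x$, and let $f\in\Fcal$ attain the supremum at $x$. Fix $i$, and let $G'$ be the value of $G_i$ after $x_i$ is replaced by $X_i$. Since $f$ is still a candidate in the supremum after this replacement,
\[T:=G'-G_i(x)+f_i(x_i)-f_i(X_i)\geq0.\]
Taking expectations gives $\E T=f_i(x_i)-G_i(x)\geq0$, so $G_i(x)\leq1$. As $x$ was arbitrary, we also have $G'\leq1$. Now $\E G'=0$, and $G'$ differs from $T+f_i(X_i)$ by a constant. Hence
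\[V_i(x)=\EE{G'T}+\EE{G'f_i(X_i)}\leq\E T+\tfrac12V_i(x)+\tfrac12\E f_i(X_i)^2.\]
This rearranges to $V_i(x)+2G_i(x)\leq\E f_i(X_i)^2+2f_i(x_i)$. The same $f$ is used for every $i$, so summing over $i$ proves~\eqref{eqn:selfbound}.

Next fix $\lambda>0$, and let $\zeta(u)=ue^u-e^u+1$. For $y\neq0$,
\[\frac{y^2+2y(e^{\lambda y}-1)}{\zeta(\lambda y)}=\frac{1+2\lambda\int_0^1e^{t\lambda y}\,dt}{\lambda^2\int_0^1te^{t\lambda y}\,dt}.\]
This ratio decreases in $y$, because both $\int_0^1te^{t\lambda y}\,dt$ and the tilted mean $\int_0^1te^{t\lambda y}\,dt/\int_0^1e^{t\lambda y}\,dt$ increase in $y$. Comparing with $y=1$, we obtain
\[\zeta(\lambda y)\leq C_\lambda\big(y^2+2y(e^{\lambda y}-1)\big)\ \textnormal{ for all $y\leq1$},\qquad\textnormal{where}\quad C_\lambda=\frac{\zeta(\lambda)}{2e^\lambda-1}.\]
Write $\Ent(Y)=\E[Y\log Y]-\E Y\log\E Y$, and define $\Ent_i$ in the same way using $\E_i$. The inequality $u\log u\geq u-1$ gives $\Ent_i(e^{\lambda G_i})\leq\E_i\zeta(\lambda G_i)$. Since $\E_iG_i=0$ and $\E_ie^{\lambda G_i}\geq1$,
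\[\Ent_i(e^{\lambda G_i})\leq C_\lambda\big(V_i+2\E_i[G_ie^{\lambda G_i}]\big)\leq C_\lambda\,\E_i\big[e^{\lambda G_i}(V_i+2G_i)\big].\]
Multiply by $e^{\lambda\E_iZ}$. For functions of independent variables, entropy is subadditive: $\Ent(Y)\leq\sum_i\E\,\Ent_i(Y)$ \citep[Theorem 4.10]{blm}. Together with~\eqref{eqn:selfbound}, this yields
\[\Ent(e^{\lambda Z})\leq C_\lambda\,\E\big[e^{\lambda Z}(\sigma^2+2Z)\big].\]
In terms of $\psi(\lambda)=\log\E e^{\lambda Z}$, this says that $\lambda\psi'-\psi\leq C_\lambda(\sigma^2+2\psi')$.

The function $\psi_0(\lambda)=\lambda\E Z+(\sigma^2+2\E Z)\phi(\lambda)$ satisfies the same relation with equality. So $d=\psi-\psi_0$ satisfies $(\lambda-2C_\lambda)d'\leq d$. We have $\lambda-2C_\lambda=r(\lambda)/r'(\lambda)$ for $r(\lambda)=2e^\lambda-2-\lambda$, and both $r$ and $r'$ are positive for $\lambda>0$. Therefore $d/r$ is nonincreasing. Finally, $d(0)=d'(0)=0$ and $r'(0)=1$, so $d/r\to0$ as $\lambda\downarrow0$. We conclude that $\psi\leq\psi_0$.
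\end{proof}

\end{document}
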